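\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}

\newtheorem{propo}{Proposition}[subsection]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{examp}[propo]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Peripheral subgroups of knotted tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all peripheral subgroups of knotted tori in the 4-sphere. Such a subgroup
is the direct sum of an infinite cyclic group, generated by a meridian, and a quotient of
$\ZZ\oplus\ZZ$, called the type of the torus. We show that every quotient of
$\ZZ\oplus\ZZ$ is the type of a smooth torus in the standard 4-sphere. In particular,
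all the finite groups $\ZZ/m\oplus\ZZ/n$ occur. The tori are built from the product of the
Hopf link with a circle and from two twist-spun torus knots.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Outline}
A knotted torus is a smooth submanifold $F$ of $S^4$ diffeomorphic to $S^1\times S^1$.
Pushing loops off $F$ with linking number zero, we obtain a homomorphism from
$\pi_1(F)=\ZZ\oplus\ZZ$ to the group $\pi_1(S^4-F)$. Its image is the \emph{type} of $F$.
In this paper we solve the realization problem for this invariant: every quotient of
$\ZZ\oplus\ZZ$ is a type.

For a classical knot the analogous question is answered by the loop theorem: the longitude
is either trivial or of infinite order. In dimension 4 there are more possibilities.
The unknotted torus has type $0$, and the torus obtained by spinning a non-trivial knot has
type $\ZZ$. Asano \cite{as} and Litherland \cite{li} found tori of type $\ZZ\oplus\ZZ$.
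Boyle \cite{bo} obtained the types $\ZZ/2$, $\ZZ/5$, $\ZZ/10$ by attaching a 1-handle to
the 5-twist-spun trefoil. We refer to Kanenobu and Kazama \cite{kk} for this history and
for a study of the type together with the second homology of the group. Further tori of
cyclic type appear in the recent work of A.~Akhmedov and A.~Akhmedov \cite{aa}. We know of
no earlier torus whose type is finite and not cyclic. Note that a 1-handle attached to a
2-knot cannot produce one, since the belt circle of the handle bounds a disk in the
complement.

Our construction has two steps. We first build a torus in $S^1\times S^3$ whose group is
generated by a meridian $e$ and the generator $w$ of $\pi_1(S^1\times S^3)$. The only
relations say that $e$ commutes with $wew^{-1}$ and with $w^2ew^{-2}$. We then change the
ambient manifold into $S^4$ by a connected sum and two surgeries. This imposes two new
relations, $w^q=1$ and $tw=wt$, where $q$ is 4 or 6 and $t$ is an almost arbitrary word in
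the conjugates of $e$. The first relation makes the conjugates of $e$ commute (for $q=6$,
with help from the second). The second relation creates the torsion. The type is then
computed in a quotient of the group ring of $\ZZ/q$.

Several ingredients have predecessors. Surface links with commuting meridians, including
the product of the Hopf link with a circle, are studied in \cite{na,in}. The use of torsion
in groups of twist-spun knots to form amalgamated products goes back to
Gonz\'alez-Acu\~na and Montesinos \cite{gm}. In Lemma~\ref{lm:ab} we use the fact that one
relation in a direct product makes each of its coordinates central. This device plays a
much larger role in the work of MacManus and Vankov \cite{mv}, who credit Ren for placing
relators in different direct factors.

\subsection{Definitions}
All manifolds and embeddings are smooth; corners are rounded without mention. We write
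$\nu F$ for a closed tubular neighborhood of $F$ and $\ncl{\ }$ for normal closure.
By convention $\ZZ/0=\ZZ$.

Let $F$ be a torus with trivial normal bundle in a closed 4-manifold $M$. The
\emph{exterior} of $F$ is $E=M-\Int\nu F$, and the \emph{group} of $F$ is $\pi_1(E)$.
The boundary of $E$ is a 3-torus. The image of $\pi_1(\partial E)$ in $\pi_1(E)$ is the
\emph{peripheral subgroup} of $F$.

Suppose that $M=S^4$. Then $H_1(E)=\ZZ$ is generated by a meridian, and the kernel of
$\pi_1(\partial E)\to H_1(E)$ projects isomorphically onto $\pi_1(F)$. This defines the
\emph{push-off homomorphism} $\pi_1(F)\to\pi_1(E)$. Its image is the type $\tau F$ of $F$.
Thus $\tau F$ consists of the null-homologous elements of the peripheral subgroup, and the
peripheral subgroup is isomorphic to $\ZZ\oplus\tau F$.

We shall use two standard facts. First, homotopic embedded circles in the interior of a
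4-manifold are ambient isotopic. Second, every diffeomorphism of $S^1\times S^2$ extends to
a diffeomorphism of $S^1\times D^3$, see \cite{lp}. Consequently, any gluing of
$S^1\times D^3$ to $D^2\times S^2$ along the boundary gives the standard $S^4$.

\subsection{Types of knotted tori}
We can now state our result.

\begin{theor}\label{th:main}
For any integers $m,n\ge 0$, there is a smooth torus in the standard 4-sphere whose type is
$\ZZ/m\oplus\ZZ/n$. Hence a group is isomorphic to the peripheral subgroup of a knotted
torus if and only if it has the form $\ZZ\oplus\ZZ/m\oplus\ZZ/n$.
\end{theor}

The proof is completed in \S\ref{ss:proof}.

\begin{corol}
Every subgroup $H$ of $\pi_1(S^1\times S^1)$ is the kernel of the push-off homomorphism for
some embedding $S^1\times S^1\to S^4$.
\end{corol}
\begin{proof}
Take an embedding of type $(\ZZ\oplus\ZZ)/H$. By the Smith normal form, the kernel of its
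push-off homomorphism differs from $H$ by an element of $GL_2(\ZZ)$. It remains to compose
the embedding with the corresponding diffeomorphism of $S^1\times S^1$.
\end{proof}

\section{A torus in $S^1\times S^3$}
\subsection{Construction}
Let $K_1\cup K_2$ be the Hopf link in $S^3$. Consider the disjoint tori
$T_1=K_1\times S^1$ and $T_2=K_2\times S^1$ in $X=S^3\times S^1$. The exterior of the Hopf
link is $T^2\times[1,2]$, so that
$$W=X-\Int(\nu T_1\cup\nu T_2)=T^3\times[1,2],\qquad \partial\nu T_j=T^3\times\{j\}.$$
We denote the three oriented coordinate circles of $T^3$ by $x,y,z$. Here $x$ is a meridian
of $K_1$ and a longitude of $K_2$, the circle $y$ is a meridian of $K_2$ and a longitude of
$K_1$, and $z$ is the second factor of $X$.

Identify each $\nu T_j$ with $D^2\times S^1\times S^1$ so that the three factors of
$\partial D^2\times S^1\times S^1$ are, in this order,
\begin{equation}\label{eq:coord}
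(x,z,y)\quad\text{for }j=1,\qquad\qquad (y,x,z)\quad\text{for }j=2.
\end{equation}
Fix a closed arc $J\subset S^1$ and set
$$U_j=D^2\times S^1\times J\subset\nu T_j,\qquad
A_j=\partial D^2\times S^1\times J\subset\partial U_j.$$
Thus $U_1$ is a tubular neighborhood of the circle $\{\mathrm{pt}\}\times S^1\subset T_1$,
and $U_2$ is a tubular neighborhood of the circle $K_2\times\{\mathrm{pt}\}\subset T_2$.

Let $M$ be the closed manifold obtained from $X-\Int(U_1\cup U_2)$ by gluing $\partial U_1$
to $\partial U_2$ via the identity map in these coordinates. The two annuli $T_j-\Int U_j$
are glued into a torus $F_0\subset M$. The remaining parts of $\nu T_1$ and $\nu T_2$ form a
product neighborhood of $F_0$. Hence the exterior $E_0$ of $F_0$ is obtained from $W$ by
gluing $A_1$ to $A_2$.

\subsection{The ambient manifold}
\begin{lemma}\label{lm:amb}
The manifold $M$ is diffeomorphic to $S^1\times S^3$.
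\end{lemma}
\begin{proof}
The two triples in \eqref{eq:coord} differ by a cyclic permutation, so they determine the
same orientation of $T^3$. The boundary orientations of $T^3\times\{1\}$ and
$T^3\times\{2\}$ are opposite. Therefore the gluing map reverses the boundary orientation
on $A_1$, and hence on the connected manifold $\partial U_1$. Thus $M$ is orientable.

We have $X-\Int U_1=D^3\times S^1$. The core of $U_2$ lies in $D^3\times\{\mathrm{pt}\}$.
It is null-homotopic, and so it is isotopic to an unknotted circle in a small 4-ball. It
follows that $X-\Int(U_1\cup U_2)$ is the interior connected sum of $D^3\times S^1$ and
$S^2\times D^2$. Gluing its two boundary components we obtain
$$M\cong\big((D^3\times S^1)\cup(S^2\times D^2)\big)\,\#\,(S^1\times S^3)
\cong S^4\,\#\,(S^1\times S^3).\qedhere$$
\end{proof}

\subsection{The group of $F_0$}
Consider the group
$$\Pi=\langle\, e,w\mid e_0e_1=e_1e_0,\ e_0e_2=e_2e_0\,\rangle,
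\qquad\text{where } e_j=w^jew^{-j}.$$
Conjugating the relations, we see that each $e_j$ commutes with $e_{j+1}$ and $e_{j+2}$.

\begin{lemma}\label{lm:F0}
The group of $F_0$ is $\Pi$. The element $e_1$ is a meridian, and the peripheral subgroup is
generated by $e_1$, $e_2$, $e_0e_3^{-1}$. The element $w$ maps to a generator of $\pi_1(M)$.
\end{lemma}
\begin{proof}
The group $\pi_1(W)$ is free abelian with basis $x,y,z$. The subgroup $\pi_1(A_1)$ has basis
$(x,z)$, the subgroup $\pi_1(A_2)$ has basis $(y,x)$, and the gluing matches these bases.
Take as base point a point of $\partial D^2\times S^1\times\{\text{midpoint of }J\}$ in
$A_1$. By the van Kampen theorem, $\pi_1(E_0)$ is the HNN extension of $\pi_1(W)$ with a
stable letter $w$ and the relations
$$wyw^{-1}=x,\qquad wxw^{-1}=z.$$
Here a loop in $T^3\times\{1\}$ at the base point is read as an element of $\pi_1(W)$, while
a loop in $T^3\times\{2\}$ at the base point, of class $u\in\pi_1(W)$, is read as
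$wuw^{-1}$. Set $e=y$. Then $x=e_1$ and $z=e_2$. The relation $e_1e_2=e_2e_1$ is a conjugate
of $e_0e_1=e_1e_0$, so that $\pi_1(E_0)=\Pi$. The meridian $x$ of $T_1$ is a meridian of
$F_0$.

The boundary of $E_0$ is the union of two copies of
$\partial D^2\times S^1\times(S^1-\Int J)$, one in $T^3\times\{1\}$ and one in
$T^3\times\{2\}$, glued by the identity along their boundaries. Its fundamental group is
generated by $x$, $z$ and a third loop. This loop runs along the arc $S^1-\Int J$ in the
positive direction in the first copy and returns along the same arc in the second copy.
Inserting the arc $J$ twice, with opposite directions, we write it as a product of two
loops. The first goes once around the last coordinate circle of $T^3\times\{1\}$, and the
second goes once backwards around the last coordinate circle of $T^3\times\{2\}$. By
\eqref{eq:coord}, the third loop represents $y\cdot wz^{-1}w^{-1}=e_0e_3^{-1}$.

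Finally, $\pi_1(M)=\Pi/\ncl{e_1}$ is generated by $w$.
\end{proof}

\section{Tori in $S^4$}
\subsection{Two twist-spun knots}
We recall the following results of Zeeman \cite{ze}. Let $K$ be a classical knot with group
$\pi$ and meridian $\mu$, and let $k\ge1$. The $k$-twist spin of $K$ is a smooth 2-knot in
$S^4$. Its group is the quotient of $\pi$ by the relations making $\mu^k$ central, and $\mu$
is its meridian. The commutator subgroup of this quotient is the fundamental group of the
$k$-fold cyclic branched cover of $K$.

We also need the fact that the 2-fold branched cover of the $(3,5)$-torus knot and the
3-fold branched cover of the $(2,5)$-torus knot are both the Poincar\'e sphere, see
\cite{mi}. Its fundamental group is the binary icosahedral group $I^*$. The center of $I^*$
is $\{\pm1\}$, and $-1$ is the only element of order 2.

\begin{lemma}\label{lm:gadget}
For $q=4$ and for $q=6$, there is a smooth 2-knot in $S^4$ whose group $\Gamma_q$ contains
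an element $c$ of order $q$ commuting with a meridian $\mu$.
\end{lemma}
\begin{proof}
Set $k=q/2$. Take the $k$-twist spin of the $(r,5)$-torus knot, where $r=3$ if $k=2$ and
$r=2$ if $k=3$. The center of the torus knot group contains an element of class
$5r\in H_1=\ZZ$. In $\Gamma_q$ the element $\mu^k$, of class $k$, is also central. As $k$ is
prime to $5r$, there is a central element $h\in\Gamma_q$ of class 1. Thus
$\Gamma_q=I^*\times\langle h\rangle$ and $\mu=gh$ with $g\in I^*$.

Since $\mu^k$ is central, $g^k=\pm1$. Since $\mu$ normally generates the non-abelian group
$\Gamma_q$, it is not central, and so $g\neq\pm1$. If $k=2$, then $g^2=-1$ and we set $c=g$.
If $k=3$, we let $c$ be the one of $\pm g$ satisfying $c^3=-1$. In both cases $c$ has order
$2k$ and commutes with $\mu$.
\end{proof}

Since $c$ has finite order, it is null-homologous, and the subgroup
$\langle\mu,c\rangle$ is isomorphic to $\ZZ\oplus\ZZ/q$.

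\subsection{Surgery}
Let $\varepsilon:\Pi\to\ZZ$ be the homomorphism with $\varepsilon(e)=1$ and
$\varepsilon(w)=0$. Fix $q\in\{4,6\}$ and an element $t\in\ncl{e}\subset\Pi$ with
$\varepsilon(t)\neq0$. Set
$$\Pi(q,t)=\Pi/\ncl{w^q,\ t^{-1}wtw^{-1}}.$$

\begin{propo}\label{pr:surg}
There is a smooth torus in the standard $S^4$ whose type is isomorphic to the subgroup of
$\Pi(q,t)$ generated by $e_2e_1^{-1}$ and $e_3e_0^{-1}$.
\end{propo}
\begin{proof}
Let $N$ be the closed 4-manifold obtained from $S^4$ by surgery on the 2-knot of
Lemma~\ref{lm:gadget}. Then $\pi_1(N)=\Gamma_q$. The core $C$ of the attached
$S^1\times D^3$ represents $\mu$, and surgery on $C$ with the product framing gives back
$S^4$. Form the connected sum $Y=M\#N$ away from $\nu F_0$ and $C$. The group of $F_0$ in
$Y$ is $\Pi*\Gamma_q$. Choose disjoint embedded circles $\alpha,\beta$ in $Y-\nu F_0$
representing $\mu t^{-1}$ and $wc^{-1}$, respectively.

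We claim that surgery on $\alpha$ and $\beta$, with suitable framings, turns $Y$ into $S^4$.
To see this, forget the torus. Since $t\in\ncl{e}$, the element $t$ is trivial in
$\pi_1(Y)$. Hence $\alpha$ is homotopic, and therefore ambient isotopic, to $C$ in $Y$.
Provide $\alpha$ with the framing which this isotopy carries to the product framing of $C$.
The result of the surgery on $\alpha$ is then diffeomorphic to $M\#S^4$, that is, to
$S^1\times S^3$ by Lemma~\ref{lm:amb}. Its fundamental group is $\pi_1(Y)/\ncl{\mu}$, in
which $c=1$ and $w$ is a generator. So $\beta$ represents a generator and is isotopic to
$S^1\times\{\mathrm{pt}\}$. Surgery on $\beta$, with any framing, gives $S^4$. This proves
the claim.

Both surgeries are performed away from $\nu F_0$, so that $F_0$ becomes a torus
$F\subset S^4$. Its group is
$$G=(\Pi*\Gamma_q)/\ncl{\mu t^{-1},\ wc^{-1}},$$
and its peripheral subgroup is the image of that of $F_0$.

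The relations $w^q=1$ and $tw=wt$ hold in $G$, because $c^q=1$ and $\mu c=c\mu$. We may
therefore replace $\Pi$ by $\Pi(q,t)$ in the description of $G$. There is a homomorphism
$\Pi(q,t)\to\ZZ\oplus\ZZ/q$ with $e\mapsto(1,0)$ and $w\mapsto(0,1)$. It sends $t$ to
$(\varepsilon(t),0)\neq0$. Hence the subgroup $\langle t,w\rangle$ of $\Pi(q,t)$ is the
direct sum of an infinite cyclic group generated by $t$ and a cyclic group of order $q$
generated by $w$. Thus $t\mapsto\mu$, $w\mapsto c$ defines an isomorphism
$\langle t,w\rangle\to\langle\mu,c\rangle$, and $G$ is the amalgamated product
$$G=\Pi(q,t)*_{\ZZ\oplus\ZZ/q}\Gamma_q.$$
In particular, $\Pi(q,t)$ embeds in $G$.

By Lemma~\ref{lm:F0}, the peripheral subgroup of $F$ is the abelian subgroup of $\Pi(q,t)$
generated by $e_1$, $e_2e_1^{-1}$, $e_3e_0^{-1}$. The first of these elements is a meridian.
The other two are null-homologous, since all the $e_j$ are conjugate. Therefore these two
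elements generate $\tau F$.
\end{proof}

\section{Computation of the type}
\subsection{The groups $\Pi(q,t)$}
The quotient $\Pi/\ncl{w^q}$ is the semidirect product $B\rtimes\ZZ/q$, where
$$B=\langle\, e_j\ (j\in\ZZ/q)\mid e_je_{j+1}=e_{j+1}e_j,\ e_je_{j+2}=e_{j+2}e_j\,\rangle$$
and the generator $w$ of $\ZZ/q$ shifts the indices by 1. We identify the abelianization of
$B$ with the ring $R=\ZZ[w]/(w^q-1)$ via $e_j\mapsto w^j$. Conjugation by $w$ then becomes
multiplication by $w$. Any element $t$ of $B$ lifts to $\ncl{e}\subset\Pi$, and the group
$\Pi(q,t)$ does not depend on the lift. If $t$ has class $f\in R$, then
$\varepsilon(t)=f(1)$.

Set $u=t^{-1}wtw^{-1}\in B$. Its class in $R$ is $(w-1)f$. We have
$\Pi(q,t)=B_t\rtimes\ZZ/q$, where $B_t$ is the quotient of $B$ by the normal closure of the
elements $w^juw^{-j}$. If $B_t$ is abelian, then
\begin{equation}\label{eq:ab}
B_t=R/(w-1)fR.
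\end{equation}

Let $\omega=e^{2\pi i/3}$ and $\sqrt{-3}=\omega-\omega^2=1+2\omega$. We call $f\in R$
\emph{admissible} if either $q=4$, or $q=6$ and $f(\omega)\in\{1,\sqrt{-3}\}$.

\begin{lemma}\label{lm:ab}
If $f$ is admissible, then there is $t\in B$ of class $f$ such that $B_t$ is abelian.
\end{lemma}
\begin{proof}
For $q=4$, any two distinct indices differ by $\pm1$ or 2. So $B$ itself is abelian, and
any $t$ of class $f$ will do.

Let $q=6$. Then $B=B_0\times B_1\times B_2$, where $B_j$ is the free group on
$e_j,e_{j+3}$. Conjugation by $w$ permutes these three factors cyclically. Write
$(w-1)f=\sum_{j=0}^5D_jw^j$. An element of $\ZZ[w]/(w^3-1)$ is determined by its values at
$1$ and $\omega$. Hence, modulo $w^3-1$, the element $(w-1)f$ is equal either to $w-1$ or to
$$(w-1)(w-w^2)=2w^2-w-1.$$
Comparing the coefficients of $w$, we get $D_1+D_4=\delta$ with $\delta=\pm1$. Set
$$u_1=e_1^{\delta}(e_1^{-1}e_4)^{D_4}\in B_1.$$
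This element has class $D_1w+D_4w^4$, and the pair $u_1,\ e_1^{-1}e_4$ generates $B_1$.

Write $f=f_0+f_1+f_2$, where $f_j$ is an integer combination of $w^j$ and $w^{j+3}$. Note
that $D_1w+D_4w^4=wf_0-f_1$. Choose any $t_0\in B_0$ and $t_2\in B_2$ of classes $f_0$ and
$f_2$, and set $t_1=wt_0w^{-1}u_1^{-1}\in B_1$. Then $t_1$ has class $f_1$, so that
$t=t_0t_1t_2$ has class $f$. The coordinate of $u$ in $B_1$ is
$t_1^{-1}wt_0w^{-1}=u_1$.

The other two coordinates of $u$ commute with $B_1$. Since $u=1$ in $B_t$, the image of
$u_1$ in $B_t$ commutes with the image of $B_1$. As $B_1$ is generated by $u_1$ and one more
element, its image is abelian. Conjugating by $w$, we see that the images of $B_0$ and $B_2$
are abelian as well. These three images commute and generate $B_t$.
\end{proof}

\subsection{A lattice in a quotient of $R$}
Set
$$S=\ZZ[w]/(1+w+\cdots+w^{q-1}),\qquad \theta=w+w^{-1}\in S,\qquad
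\Lambda=\ZZ+\ZZ\theta\subset S.$$
For $q=6$, evaluation at $\omega$ factors through $S$. So it makes sense to speak of
admissible elements of $S$.

\begin{propo}\label{pr:type}
For any admissible $\sigma\in S$, there is a smooth torus in $S^4$ of type
$\Lambda/(\Lambda\cap\sigma S)$.
\end{propo}
\begin{proof}
Lift $\sigma$ to $f\in R$. Adding $1+w+\cdots+w^{q-1}$ if necessary, we may assume that
$f(1)\neq0$. Choose $t$ as in Lemma~\ref{lm:ab}. By Proposition~\ref{pr:surg} and
\eqref{eq:ab}, there is a torus whose type is the subgroup of $R/(w-1)fR$ generated by
$$w^2-w=(w-1)w\qquad\text{and}\qquad w^3-1=(w-1)(1+w+w^2).$$
The annihilator of $w-1$ in $R$ is generated by $1+w+\cdots+w^{q-1}$. Therefore
multiplication by $(w-1)w$ induces an isomorphism
$$S/\sigma S\longrightarrow(w-1)R/(w-1)fR.$$
It sends $1$ and $1+\theta$ to the two elements above. Hence the type is isomorphic to the
image of $\Lambda$ in $S/\sigma S$.
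\end{proof}

We now describe $S$ in coordinates. Put $p=q/2$. For $q=4$, set $\OO=\ZZ[i]$ and
$\varpi=1+i$. For $q=6$, set $\OO=\ZZ[\omega]$ and $\varpi=\sqrt{-3}$. In both cases $p$ is
a unit multiple of $\varpi^2$, and $\varpi\OO\cap\ZZ=p\ZZ$.

For $q=4$, evaluation at $-1$ and $i$ gives
$$S=\{(a_1,a_2)\in\ZZ\times\OO\mid a_1\equiv a_2\bmod\varpi\}.$$
For $q=6$, evaluation at $-1$, $-\omega$ and $\omega$ gives
$$S=\{(a_1,a_2,a_3)\in\ZZ\times\OO\times\OO\mid
a_1\equiv a_2\bmod\varpi,\ \ a_2\equiv a_3\bmod 2\}.$$
Both descriptions follow from the fact that $\ZZ[w]/(gh)$ is the fibered product of
$\ZZ[w]/(g)$ and $\ZZ[w]/(h)$ over $\ZZ[w]/(g,h)$ for monic $g,h$ without a common root.
For $q=4$, take $g=w+1$ and $h=w^2+1$. For $q=6$, take $g=(w+1)(w^2+w+1)$ and $h=w^2-w+1$.
The two factors of $g$ generate the unit ideal, and $g(-\omega)$ is a unit multiple of
$2\varpi$.

In these coordinates $\theta=(-2,0)$ for $q=4$, and $\theta=(-2,1,-1)$ for $q=6$. Hence all
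coordinates of the elements of $\Lambda$ are integers, and the first two coordinates give an
isomorphism
\begin{equation}\label{eq:lat}
\Lambda\cong\{(a_1,a_2)\in\ZZ^2\mid a_1\equiv a_2\bmod p\}.
\end{equation}

\subsection{The choice of $\sigma$}
\begin{lemma}\label{lm:arith}
Let $d\ge1$ and $k\ge0$ be integers, and let $n=dk$. Then for $q=4$ or for $q=6$ there are
an admissible $\sigma\in S$ and a subgroup $\Lambda'\subset\Lambda$ such that
$$\Lambda\cap\sigma S=d\Lambda'\qquad\text{and}\qquad\Lambda/\Lambda'\cong\ZZ/k.$$
\end{lemma}
\begin{proof}
If $k$ is odd or $4\mid n$, take $q=4$. Otherwise $k$ is even and $n\equiv2\bmod4$. Then $d$
is odd and we take $q=6$. We define $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ by the following
table, in which the last column is to be ignored for $q=4$.
$$\begin{array}{cl|ccc}
 & & \sigma_1 & \sigma_2 & \sigma_3\\ \hline
\text{(a)} & p\nmid k & \eta n & d & 1\\
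\text{(b)} & p\mid k,\ \ p^2\mid n & n/p & d\varpi & 1\\
\text{(c)} & p\mid k,\ \ p^2\nmid n & \eta n/3 & d & \varpi
\end{array}$$
By our choice of $q$, case (c) occurs only for $q=6$. In this case $d$ and $k/3$ are prime
to 3. The sign $\eta=\pm1$ is chosen so that $\eta k\equiv1\bmod p$ in case (a), and
$\eta k/3\equiv1\bmod 3$ in case (c).

In all cases $\sigma_1\equiv\sigma_2\bmod\varpi$. For $q=6$, we also have
$\sigma_2\equiv\sigma_3\equiv1\bmod2$, since $d$ is odd and $\varpi=1+2\omega$. Thus
$\sigma$ belongs to $S$ and is admissible.

An element $a\in\Lambda$ lies in $\sigma S$ if and only if we can write $a_j=\sigma_jb_j$
for all $j$, with $b_1\in\ZZ$, the other $b_j$ in $\OO$, and
\begin{equation}\label{eq:cong}
b_1\equiv b_2\bmod\varpi.
\end{equation}
Indeed, for $q=6$ the remaining condition $b_2\equiv b_3\bmod2$ follows from
$a_2\equiv a_3$ and $\sigma_2\equiv\sigma_3\equiv1\bmod2$. In cases (a) and (b) the third
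coordinate imposes no condition, and we set
$$\Lambda'=\{a\in\Lambda\mid a_1\in k\ZZ\}.$$
Since $1\in\Lambda$, we have $\Lambda/\Lambda'\cong\ZZ/k$.

\emph{Case} (a). Here $b_2=a_2/d$ is a rational algebraic integer, so $b_2\in\ZZ$. The
elements of $\Lambda\cap\sigma S$ are therefore the pairs
$(a_1,a_2)=d\,(\eta kb_1,b_2)$ with $b_1,b_2\in\ZZ$ and $b_1\equiv b_2\bmod p$. As
$\eta k\equiv1\bmod p$, formula \eqref{eq:lat} shows that they form $d\Lambda'$.

\emph{Case} (b). Let $a\in\Lambda\cap\sigma S$. Then $\varpi b_2=a_2/d$ is a rational
integer divisible by $\varpi$, hence by $p$. So $\varpi\mid b_2$, and \eqref{eq:cong} gives
$p\mid b_1$. Thus $a_1\in n\ZZ$ and $a_2\in dp\ZZ$. Conversely, if $a_1\in n\ZZ$ and
$a_2\in dp\ZZ$, then we can take $b_1\in p\ZZ$ and $b_2\in\varpi\OO$, so that
$a\in\sigma S$. Since $p\mid k$, formula \eqref{eq:lat} identifies $\Lambda'$ with
$k\ZZ\times p\ZZ$. Hence $\Lambda\cap\sigma S=d\Lambda'$. This includes the case $k=n=0$.

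\emph{Case} (c). The $b_j$ exist if and only if $(n/3)\mid a_1$, $d\mid a_2$ and
$3\mid a_3$. Condition \eqref{eq:cong} is then automatic, because $a_1\equiv a_2$ and
$\sigma_1\equiv\sigma_2\not\equiv0\bmod3$. Since $d$ is prime to 3, an element
$a\in\Lambda$ with $a_1,a_2\in d\ZZ$ lies in $d\Lambda$, by \eqref{eq:lat}. Therefore
$\Lambda\cap\sigma S=d\Lambda'$, where $\Lambda'$ is the kernel of the homomorphism
$$\Lambda\to\ZZ/(k/3)\oplus\ZZ/3,\qquad a\mapsto(a_1,a_3).$$
The target is cyclic of order $k$ and is generated by the image of $1$. Thus
$\Lambda/\Lambda'\cong\ZZ/k$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{ss:proof}
The type $\ZZ\oplus\ZZ$ is obtained from Proposition~\ref{pr:type} with $q=4$ and
$\sigma=0$. Any other quotient of $\ZZ\oplus\ZZ$ is isomorphic to $\ZZ/d\oplus\ZZ/dk$ with
$d\ge1$ and $k\ge0$. Take $q$, $\sigma$ and $\Lambda'$ as in Lemma~\ref{lm:arith}. Since
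$\Lambda$ is free abelian of rank 2 and $\Lambda/\Lambda'\cong\ZZ/k$, there is a basis
$\lambda_1,\lambda_2$ of $\Lambda$ such that $\Lambda'$ is generated by $\lambda_1$ and
$k\lambda_2$. By Proposition~\ref{pr:type}, there is a torus of type
$$\Lambda/d\Lambda'\cong\ZZ/d\oplus\ZZ/dk.$$
The last claim of the theorem follows, because the peripheral subgroup of a knotted torus
$F$ is $\ZZ\oplus\tau F$ and $\tau F$ is a quotient of $\ZZ\oplus\ZZ$. \hfill\qed

\subsection{Examples}
We write out the words $t$ in a few cases.

\begin{examp}
Let $q=4$ and $t=e^d$ with $d\ge1$. Then $\sigma=d$ and
$\Pi(4,t)=\big(R/d(w-1)R\big)\rtimes\ZZ/4$. The resulting torus has type
$\ZZ/d\oplus\ZZ/d$. For $t=(e_0e_1)^d$ we have $\sigma=(0,d\varpi)$, and the type is
$\ZZ/d\oplus\ZZ$. For $t=e_0^3e_1^2e_2$ we have $\sigma=(2,2\varpi)$, and the type is
$\ZZ/2\oplus\ZZ/4$.
\end{examp}

\begin{examp}
For the type $\ZZ/3\oplus\ZZ/6$ we have $d=3$ and $k=2$, so we use $q=6$ and case (a). Here
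$\sigma=(-6,3,1)$ is the image of $f=-1-3w^2-w^3-3w^4$, and
$$(w-1)f=1-w+3w^2-2w^3+2w^4-3w^5.$$
The proof of Lemma~\ref{lm:ab} gives $u_1=e_1(e_1^{-1}e_4)^2$. We may take
$$t=(e_0^{-1}e_3^{-1})\,(e_1^{-1}e_4^{-1}u_1^{-1})\,e_2^{-3}.$$
\end{examp}

\subsection{Remark}
The type is defined in the same way for a closed oriented surface of any genus in $S^4$, and
it is then a quotient of the surface group. Our method uses the commutativity of
$\pi_1(F)$, and we do not know which quotients occur in genus $g\ge2$. We also do not
determine which pairs consisting of a type and a second homology group $H_2(\pi_1(S^4-F))$
are realized by tori, cf.\ \cite{li,kk}.

\end{document}
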